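\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bn}[2]{[\,#1\,|\,#2\,]}
\newcommand{\J}{\mathcal J}
\newcommand{\Hn}{\mathcal H_{\mathbf n}}
\newcommand{\q}{\mathbf q}
\newcommand{\n}{\mathbf n}
\newcommand{\dv}{\operatorname{div}}

\title{Exclusion Statistics in Four Dimensions\\ and the Riemann-Roch Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every smooth complex projective surface, the zero modes of the Laughlin
interaction of order $m$ obey Haldane's exclusion statistics with parameter
$g=m^2$. Their number lies between two of Haldane's binomials, whose fluxes
differ by a constant times $m$, for all fluxes and all particle numbers.
\end{abstract}

\section{Introduction}

The Pauli principle is a rule for counting states, and it can be deformed
without any reference to exchange phases. In Haldane's definition of
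fractional statistics \cite{haldane}, each particle uses up $g$ of the $G$
one-body states, and $N$ particles have
\begin{equation}
W_g(G,N)=\binom{G-(g-1)(N-1)}{N}
\label{haldane}
\end{equation}
states, with $W_g=0$ when $G\le g(N-1)$. The corresponding thermodynamics was
obtained in refs.\ \cite{ouvry,wu}.

In ref.\ \cite{lo}, Li and Ouvry gave this rule a geometric origin. For anyons
in the lowest Landau level (LLL) of a compact Riemann surface, they used the
Riemann-Roch theorem to identify $g$ with the exchange parameter $\theta/\pi$.
They also remarked that Haldane's definition might carry fractional statistics
to other dimensions. The two-dimensional count has since been refined. The
binomial (\ref{haldane}) needs a correction already on the torus \cite{fl},
and exact degeneracies in arbitrary genus are now known for Laughlin states
\cite{kz} and for classes of multilayer states \cite{ad}.

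The quantum Hall effect has meanwhile been extended to higher dimensions
\cite{zh,kn}. Powers of Slater determinants play the role of the Laughlin
states of the fractional quantum Hall effect (FQHE), and they are zero modes of
short-range pair interactions \cite{cl}. In ref.\ \cite{wkd}, the zero modes on
$\mathbb{CP}^2$ were studied numerically, and their number was found to be
anomalous from the two-dimensional point of view.

In four real dimensions, these zero modes are the sections of a line bundle on
the Hilbert scheme of $N$ points of a complex surface. Its Euler characteristic
was studied by Ellingsrud, G\"ottsche and Lehn \cite{egl} (see also ref.\
\cite{gm}), and their answer for a K3 surface is precisely (\ref{haldane}) with
$g=m^2$. An Euler characteristic, however, is not a number of states. On a
general surface, the standard vanishing theorems identify the two only when the
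field strength $k$ is at least of order $mN$. A finite filling corresponds to
$k$ of order $m\sqrt N$, where the line bundle is far from ample.

The closest results on the sections themselves are due to Cavey. He determined
their leading monomials on $\mathbb C^2$ and deduced upper bounds for toric
surfaces \cite{cavey}, and he counted them on Hirzebruch surfaces when the
bundle is ample \cite{cavey2}. On $\mathbb{CP}^2$, the cone of bundles having
sections was found in ref.\ \cite{huizenga}.

To our knowledge, the number of zero modes at finite filling on an arbitrary
surface has not been determined, even to leading exponential order. We will
show that it is given by (\ref{haldane}) with $g=m^2$, up to a shift of $k$ by
a constant times $m$. The proof relates the four-dimensional system to the
multispecies system of ref.\ \cite{lo} on a curve. Its two main new steps are a
theorem which lifts states from the curve to the surface, and a two-sided
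estimate for the sum over the species. Wu's equation of state then follows at
every fugacity.

\section{Particles in a strong magnetic field}

Let us first look at the sphere. With $k$ flux quanta, the LLL consists of the
polynomials of degree at most $k$, and $G=k+1$. Consider the wavefunctions with
exchange sign $(-1)^m$ and with zeros of order $m$ at coinciding points. They
are $\prod_{i<j}(y_i-y_j)^m$ times a symmetric polynomial of degree at most
$d=k-m(N-1)$ in each variable. Their number is $\bn Nd$, where
\[
\bn nd=\binom{n+d}{n}
\]
counts the words made of $n$ particles and $d$ holes. We put $\bn0d=1$ for all
$d$, and $\bn nd=0$ if $n>0$ and $d<0$. Since
$W_g(G,N)=\bn{N}{G-1-g(N-1)}$, the sphere has $g=m$.

Now let $S$ be a smooth connected complex projective surface, with canonical
bundle $K_S$, and let $A$ be an ample line bundle. The magnetic field is the
curvature of $A^k$, taken proportional to the K\"ahler form. The LLL is the
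space $H^0(S,A^k)$ of holomorphic sections. Its dimension $G_k$ is zero for
$k<0$, and by the Riemann-Roch theorem
\begin{equation}
G_k=\tfrac12 (A\cdot A)\,\bigl(k+O(1)\bigr)^2,\qquad k\ge0 .
\label{onebody}
\end{equation}

For a line bundle $L$ and an integer $m\ge1$, let $Z_m(L,N)$ be the space of
wavefunctions $F(x_1,\dots,x_N)\in H^0(S,L)^{\otimes N}$ which have exchange
sign $(-1)^m$ and vanish to order at least $m$ on every diagonal $x_i=x_j$.
This is the kernel of the pseudopotential Hamiltonian $\sum_{i<j}\Pi_{ij}$,
where $\Pi$ projects on the orthogonal complement of the pair states vanishing
to order $m$.

In two dimensions, $g$ can be read off by freezing $N-1$ particles and counting
the states of the last one. Here a zero of order $m$ imposes $m(m+1)/2$
conditions, so that this procedure would suggest $g=m(m+1)/2$. The many-body
count is different. Our main result is the following.

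\medskip\noindent
{\it There is an integer $c$, depending only on $S$ and $A$, such that for all
$k,m,N\ge1$}
\begin{equation}
W_{m^2}(G_{k-cm},N)\ \le\ \dim Z_m(A^k,N)\ \le\ W_{m^2}(G_{k+cm},N).
\label{main}
\end{equation}

We will prove it in a form with explicit constants. Write $x_+=\max(x,0)$.

\medskip\noindent
{\it Let $B$ be very ample, with $B\otimes K_S^{-1}$ ample, and suppose that
$D=B\cdot B$ is even and at least $6$. Then}
\begin{equation}
\bn{N}{\tfrac D2(k-6m)_+^2-m^2N}\ \le\ \dim Z_m(B^k,N)\ \le\
\bn{N}{\tfrac D2(k+3m)^2-m^2N}.
\label{explicit}
\end{equation}

To deduce (\ref{main}), take $B=A^{r_0}$, where $r_0$ is a multiple of $4$ so
large that $B\otimes K_S^{-1}$ is ample and $A^j$ is very ample for all
$j\ge r_0$. For such $j$, multiplication by $\prod_iu(x_i)$, with $u$ a nonzero
section of $A^j$, embeds $Z_m(L,N)$ in $Z_m(L\otimes A^j,N)$. Thus
$\dim Z_m(A^k,N)$ lies between the dimensions for $B^{\lfloor k/r_0\rfloor-1}$
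and $B^{\lfloor k/r_0\rfloor+2}$. By (\ref{onebody}), for $c$ large enough,
\[
G_{k-cm}+m^2\le\tfrac12(A\cdot A)(k-8r_0m)^2,\qquad
\tfrac12(A\cdot A)(k+5r_0m)^2\le G_{k+cm},
\]
the first inequality being for $k\ge cm$. Hence (\ref{explicit}) implies
(\ref{main}), whose lower bound is zero when $k<cm$. Until the end of section 4
we work with $B$, and write $Z=Z_m(B^k,N)$.

Choose a section $t$ of $B$ whose zeros form a smooth connected curve $C$. Its
genus $h$ satisfies $2h-2=D+B\cdot K_S<2D$, so that $h\le D$. We will sort the
particles according to how fast the wavefunction vanishes on $C$, as in the
theory of Newton-Okounkov bodies \cite{lm}.

Put $t_i=t(x_i)$ and $X_j=C^j\times S^{N-j}$. Starting from a nonzero
wavefunction $F_0=F$, let $q_j$ be the order of $F_{j-1}$ along $X_j$, and let
$F_j=(F_{j-1}/t_j^{q_j})|_{X_j}$. We call $\q=(q_1,\dots,q_N)$ the leading
exponent of $F$, and $f=F_N$ its leading coefficient. In the $i$-th variable,
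$f$ is a section of $B^{p_i}|_C$, with
\[
p_i=k-q_i .
\]
Since $f\neq0$, one has $0\le p_i\le k$. We say that particle $i$ is in the
layer $p_i$.

To compute locally, fix $P\in C$, trivialize $B$ near $P$, and use the same
coordinates $(t,y)$ for every particle. Then
\begin{equation}
F=\sum_{\mathbf r}t_1^{r_1}\cdots t_N^{r_N}\,f_{\mathbf r}(y_1,\dots,y_N),
\label{expansion}
\end{equation}
$\q$ is the lexicographically smallest exponent present, and $f=f_{\q}$.

Let $F\in Z$. Its symmetry implies $q_1\le\dots\le q_N$, so that $\q$ is
determined by the numbers $n_p$ of particles in each layer. It also implies
that $f$ has exchange sign $(-1)^m$ within each layer. Moreover, {\it $f$
vanishes on $y_i=y_j$ to order at least $g_{p_ip_j}$, where}
\begin{equation}
g_{pp'}=(m-|p-p'|)_+ .
\label{mutual}
\end{equation}

This local fact is due to Cavey \cite{cavey}, and we recall a proof. Let $i<j$,
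and keep in (\ref{expansion}) the terms with $r_i+r_j=q_i+q_j$ and $r_l=q_l$
for $l\ne i,j$. By homogeneity, their sum still lies in the ideal
$(t_i-t_j,y_i-y_j)^m$. In these terms $r_i\ge q_i$, because $\q$ is minimal,
and $r_j\ge q_i$ by symmetry. After removing a monomial, one is left with a
polynomial of degree $q_j-q_i$ in $t_i,t_j$ which vanishes to order $m$ on the
diagonal. Its coefficient of $(y_i-y_j)^e$ is divisible by $(t_i-t_j)^{m-e}$,
and is therefore zero for $e<m-(q_j-q_i)$.

For given $\n=(n_p)$, let $\Hn$ be the space of all sections on $C^N$ with
these symmetries and these zeros. It is the LLL of the multispecies system of
ref.\ \cite{lo} on the Riemann surface $C$, with fluxes $Dp$ and mutual
statistics (\ref{mutual}). Filtering $Z$ by the leading exponent gives
\begin{equation}
\dim Z=\sum_{\n}\dim Z_{\n},\qquad Z_{\n}\subset\Hn ,
\label{graded}
\end{equation}
where $Z_{\n}$ consists of zero and of the leading coefficients with
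occupations $\n$. The value of $g$ will come from the identity
$\sum_{p'\in\mathbb Z}g_{pp'}=m^2$.

\section{The Riemann-Roch theorem and the layers}

Call window $j$ the set of $m$ consecutive layers $j-m+1,\dots,j$, and let
\[
w_j=n_{j-m+1}+\dots+n_j
\]
be the number of particles in it. The layer $p$ belongs to the windows
$p,\dots,p+m-1$, and two layers have exactly $g_{pp'}$ windows in common. The
net flux felt by a particle of layer $p$ is
\[
d_p=Dp+m-\sum_{p'}g_{pp'}n_{p'}=Dp+m-(w_p+\dots+w_{p+m-1}).
\]
We first show that
\begin{equation}
\prod_p\bn{n_p}{d_p-(m+1)h}\ \le\ \dim\Hn\ \le\ \prod_p\bn{n_p}{d_p}.
\label{curve}
\end{equation}

Let $\Gamma=\sum_{i<j}g_{p_ip_j}\{y_i=y_j\}$ be the divisor of prescribed zeros
on $C^N$. After division by these zeros, a nonzero element of $\Hn$ becomes a
section of a line bundle of degree $d_{p_i}$ along the $i$-th factor. Its
Taylor series at $(P,\dots,P)$ is symmetric within each layer, so its
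lexicographically smallest exponent is nondecreasing within each layer. The
entries of this exponent are the successive orders of vanishing at
$y_1=P$, $y_2=P,\dots$, and the $i$-th cannot exceed the degree $d_{p_i}$.
Counting these exponents gives the upper bound.

For the lower bound, note that by the Riemann-Roch theorem
$\mathcal O_C((w_j+h-1)P)$ has $w_j$ independent sections. Form their Slater
determinant in the particles of window $j$, and multiply over the nonempty
windows. The product has the required symmetries and zeros. On a particle of
layer $p$ there remains a line bundle of degree $d_p-mh$, which has at least
$d_p-(m+1)h+1$ sections. Multiplying by symmetrized products of these sections
in each layer gives the lower bound.

It remains to decide which states on the curve come from states on the surface.
Put
\[
\kappa_j=D\,(\lfloor j/m\rfloor-4)_+ ,
\]
and call $\n$ admissible if $n_p=0$ for $p>k$ and $w_j\le\kappa_j$ for all $j$.
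We will prove that
\begin{equation}
Z_{\n}=\Hn\qquad\text{\it for every admissible }\n .
\label{lift}
\end{equation}

We need multiplier ideals (ref.\ \cite{laz}, chapter 9). If $\Theta$ is an
effective $\mathbb Q$-divisor on a smooth variety $X$, a function $F$ lies in
$\J(\Theta)$ if and only if
\begin{equation}
v(F)>v(\Theta)-\mathrm{ld}(v)
\label{valuative}
\end{equation}
for every divisorial valuation $v$, where $\mathrm{ld}(v)$ is the log
discrepancy. It is enough to test the divisors of one log resolution. We will
use the following standard consequence of the Kawamata-Viehweg vanishing
theorem, written in additive notation.

\medskip\noindent
{\it Let $X$ be smooth and projective, $Y$ a smooth prime divisor, and
$\Theta'$ an effective $\mathbb Q$-divisor not containing $Y$. Let $M$ be a
line bundle with $M-K_X-Y-\Theta'$ ample, and let $0<\eta\le1$. Then every
section of $M|_Y\otimes\J(\Theta'|_Y)$ extends to a section of
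$M\otimes\J(\Theta'+(1-\eta)Y)$.}
\medskip

Indeed, let $\mu:X'\to X$ be a log resolution of $\Theta'+Y$, let $Y'$ be the
strict transform of $Y$, and put
$M'=\mu^*M+K_{X'/X}-\lfloor\mu^*(\Theta'+Y)\rfloor+Y'$. The vanishing theorem
gives $H^1(X',M'-Y')=0$, so all sections of $M'|_{Y'}$ extend. By adjunction,
these are the sections of $M|_Y\otimes\J(\Theta'|_Y)$. The extensions lie in
the stated ideal because
$\lfloor\mu^*(\Theta'+Y)\rfloor-Y'\ge\lfloor\mu^*(\Theta'+(1-\eta)Y)\rfloor$.

Fix an admissible $\n$, with exponent $\q$. We will build $\Theta$ from Slater
determinants, after splitting $\q$ into $m$ pieces (compare ref.\ \cite{cavey}
for $\mathbb C^2$). Put $\sigma_j=\lfloor j/m\rfloor-2$, so that
\begin{equation}
\sigma_p+\dots+\sigma_{p+m-1}=p-2m .
\label{hermite}
\end{equation}
If $w_j>0$, admissibility gives $\sigma_j\ge3$ and $D\sigma_j-w_j\ge2D>2h-2$.
The first inequality and Kodaira's theorem give $H^1(S,B^{\sigma_j-1})=0$, so
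every section of $B^{\sigma_j}|_C$ extends to $S$. The second inequality and
the Riemann-Roch theorem show that every effective divisor of degree $w_j$
imposes independent conditions on these sections. Hence their Slater
determinants on $C^{w_j}$, once divided by their simple zeros on the diagonals,
have no common zero.

For each $a=k,\dots,k+m-1$, the windows $j\equiv a \pmod m$ with $j\le a$
partition the particles. For each of these windows choose $w_j$ sections $u$ of
$B^{\sigma_j}$, and form the orbitals $t^{\sigma_a-\sigma_j}u$ of
$B^{\sigma_a}$. Let $\Delta_a$ be the Slater determinant of these $N$ orbitals.
Put $q^a_i=\sigma_a-\sigma_j$ if particle $i$ is in window $j$. The sequence
$\q^a$ is nondecreasing, and $\sum_a\q^a=\q$ by (\ref{hermite}). Every exponent
in $\Delta_a$ is, entry by entry, at least some permutation of $\q^a$. The
coefficient of the exponent $\q^a$ itself is the product over the windows of
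the Slater determinants of the $u|_C$.

Let $\Psi$ be a general linear combination of the products
$\prod_a\Delta_a\Delta_a'$, with two such determinants for each $a$. It is a
symmetric wavefunction for $B^{2(k-2m)}$, and it vanishes to order at least
$2m$ on the diagonals. Its leading exponent is $2\q$. By Bertini's theorem, its
leading coefficient has divisor $2\Gamma+\Gamma'$ with $\Gamma'$ smooth.

Introduce the weights $\lambda_i=(k+1)^{N-i}$, and let $v_\lambda(F)$ be the
least value of $\lambda\cdot\mathbf r$ in (\ref{expansion}). This is the
divisorial valuation of a weighted blow-up of $C^N$, and its log discrepancy is
$|\lambda|=\sum_i\lambda_i$. Since $\lambda$ decreases and each $\q^a$ is
nondecreasing, the rearrangement inequality gives
\begin{equation}
v_\lambda(\Psi)\ge2\,\lambda\cdot\q .
\label{weight}
\end{equation}

The divisor of $\Psi$ is symmetric, and a lift built from it alone might be
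killed by symmetrization. We therefore perturb it. Take two sections $s,s'$ of
$B$ which are independent on $C$, and let
$V=\prod_{i<j}\bigl(s(x_i)s'(x_j)-s'(x_i)s(x_j)\bigr)$. It vanishes on the
diagonals, but not identically on $C^N$. For a small rational $\epsilon>0$, put
$\eta=\epsilon/|\lambda|$. With $T_i=\{t_i=0\}$, define on $X_j$
\begin{align*}
\Theta_j&=\frac{1-\epsilon}{2}\dv\Psi_j+\epsilon m\dv(V|_{X_j})
+\sum_{i>j}(\epsilon q_i+1-\eta)\,T_i ,\\
M_j&=\Bigl(\sum_{i\le j}p_iT_i+\sum_{i>j}kT_i\Bigr)\Big|_{X_j},
\end{align*}
where $M_j$ is regarded as a line bundle, and the $\Psi_j$ are obtained from
$\Psi$ as the $F_j$ were from $F$.

Let $f\in\Hn$ be nonzero. One has
$\Theta_N\le\Gamma+\bigl(\frac12\Gamma'+\epsilon m\dv(V|_{C^N})\bigr)$. Since
$\Gamma'$ is smooth, the divisor in parentheses has trivial multiplier ideal
for small $\epsilon$. As $f$ vanishes on $\Gamma$, it is a section of
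$M_N\otimes\J(\Theta_N)$.

We now extend $f$ one particle at a time. On $X_{j-1}$ one has
\[
\Theta_{j-1}=(q_j+1-\eta)X_j+\Theta',
\]
where $\Theta'$ is effective, does not contain $X_j$, and restricts to
$\Theta_j$. Apply the extension statement with $Y=X_j$ and
$M=M_{j-1}-q_jX_j$. By adjunction, $M-K_{X_{j-1}}-Y-\Theta'$ is the restriction
of
\[
M_0-K_{S^N}-\Theta_0-\eta\,(T_1+\dots+T_j).
\]
This class is a sum over the factors of classes $(2m-1+O(\epsilon))B-K_S$, so
it is ample for small $\epsilon$. After multiplying the extension by
$t_j^{q_j}$, one obtains a section of $M_{j-1}\otimes\J(\Theta_{j-1})$. In $N$
steps we reach a wavefunction $F\in\J(\Theta_0)$ for $B^k$, with leading
exponent $\q$ and leading coefficient $f$.

Consider the symmetrization
$\widetilde F=\sum_\pi\operatorname{sgn}(\pi)^m\,\pi F$, the sum being over all
permutations of the particles. Along a diagonal, $\Theta_0$ has multiplicity at
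least $m$ and the log discrepancy is the codimension $2$. By (\ref{valuative}),
$F$ and $\widetilde F$ vanish there to order at least $m-1$. But $\widetilde F$
has parity $(-1)^m$ in the relative coordinates, so its order is at least $m$.
Thus $\widetilde F\in Z$. This step relies on $S$ having complex dimension two.

Finally, apply (\ref{valuative}) to $\pi F\in\J(\pi\Theta_0)$ and $v_\lambda$.
Using (\ref{weight}) and $\eta|\lambda|=\epsilon$, one finds
\[
v_\lambda(\pi F)>\lambda\cdot\q
+\epsilon\,(\lambda\cdot\pi\q-\lambda\cdot\q-1).
\]
If $\pi\q\ne\q$, the last parenthesis is nonnegative, so
$v_\lambda(\pi F)>\lambda\cdot\q$ and the exponent $\q$ is absent from $\pi F$.
If $\pi\q=\q$, then $v_\lambda(\pi F)\ge\lambda\cdot\q$, both sides being
integers, and the exponent $\q$ has coefficient $\operatorname{sgn}(\pi)^mf$.
Hence $v_\lambda(\widetilde F)=\lambda\cdot\q$, and $\q$ appears in
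$\widetilde F$ with coefficient $f\prod_pn_p!$. Leading exponents belong to
$\{0,\dots,k\}^N$, where the lexicographic order is the order of
$\lambda\cdot\mathbf r$. So $\q$ is the leading exponent of $\widetilde F$, and
(\ref{lift}) is proved.

\section{The sum over the layers}

We begin with the upper bound. By (\ref{graded}) and (\ref{curve}),
$\dim Z\le\sum_{\n}\prod_p\bn{n_p}{d_p}$. Consider a nonzero term. Write
$(g\n)_p=\sum_{p'}g_{pp'}n_{p'}$, and put
\[
b_p=D(p+m)-(g\n)_p\ \ge\ d_p,\qquad -m\le p\le k+m .
\]
One has $b_p\ge0$ at both ends of this range and at every occupied layer. At
the other layers $b$ is concave, because
\[
b_{p+1}-2b_p+b_{p-1}=2n_p-n_{p+m}-n_{p-m}.
\]
So $b_p\ge0$ everywhere. The total $Q=\sum_pb_p=D\binom{k+2m+1}{2}-m^2N$ does
not depend on $\n$.

The product $\prod_p\bn{n_p}{b_p}$ counts lists of words, the $p$-th word
having $n_p$ particles and $b_p$ holes. Concatenate each list into a single
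word with $N$ particles and $Q$ holes. We claim that this word determines $\n$,
and hence the list.

Suppose that $\n$ and $\n'$ produce the same word, and let
$\zeta_p=\sum_{p'\le p}(n_{p'}-n'_{p'})$. This sequence has finite support. The
two initial segments ending after layer $p$ differ by $\zeta_p$ particles and
by $-(g\zeta)_p$ holes. One segment contains the other, so
$\zeta_p\,(g\zeta)_p\le0$. Therefore
\[
0\ge\sum_p\zeta_p\,(g\zeta)_p=\sum_j(\zeta_{j-m+1}+\dots+\zeta_j)^2 .
\]
A first nonzero entry of $\zeta$ would make the right side positive, so
$\zeta=0$. It follows that $\dim Z\le\bn NQ$, which gives the upper bound in
(\ref{explicit}).

We turn to the lower bound, for which we may assume $k\ge6m$. For admissible
$\n$ put
\[
e_j=\kappa_j-w_j\ge0,\qquad d'_p=e_p+\dots+e_{p+m-1}+2Dm .
\]
At an occupied layer, $\kappa_p+\dots+\kappa_{p+m-1}=D(p-4m)$. Since $h\le D$,
this gives $d_p-(m+1)h\ge d'_p$. By (\ref{graded}), (\ref{curve}) and
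(\ref{lift}),
\begin{equation}
\dim Z\ \ge\sum_{\n\ \rm admissible}\ \prod_p\bn{n_p}{d'_p}.
\label{admsum}
\end{equation}
We will estimate this sum by comparison with a gas of hard rods.

Let $\ell=\lfloor k/m\rfloor-4\ge2$. For each type $s=1,\dots,\ell-1$, take $D$
rows of sites. A row of type $s$ has one site over each integer $j$ with
$m(s+4)\le j<m(\ell+4)$. Thus at most $\kappa_j$ rows begin at or before $j$,
and exactly $\kappa_j$ rows pass over $j$ when $j<m(\ell+4)$.

Pair the rows of type $s$ with those of type $\ell-s$. This is possible also
for $\ell=2s$, since $D$ is even. Close each pair into an oriented ring, the
last site of either row being followed by the first site of the other. One gets
$R=D(\ell-1)/2\ge\ell$ rings, all of length $m\ell$, and each has at most two
sites over any $j$. Put
\[
E=Rm(\ell-1)-mN .
\]
Since $m(\ell-1)\ge k-6m$, it is enough to prove that $\dim Z\ge\bn N{mE}$, and
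we may assume $E\ge0$.

A configuration is a set of $N$ disjoint rods on the rings, each covering $m$
consecutive sites. The first site of a rod is its head. Let $\Omega$ be the
number of configurations. Keep $m(\ell-1)$ consecutive sites of each ring and
lay them end to end. Any $N$ sites of this line at mutual distances at least
$m$ are the heads of a configuration. Hence
\[
\Omega\ge\bn N{E+m-1}\ge\bn NE .
\]

Given a configuration, let $n_p$ be the number of heads over $p$. A row has at
most one head in each window, so $\n$ is admissible. To bound the number of
configurations with a given $\n$, place the heads in order of increasing $p$.
Over $p$, the earlier heads block $w_p-n_p$ of the $\kappa_p$ rows, which
leaves at most $\bn{n_p}{e_p}$ choices. So each $\n$ comes from at most
$\prod_p\bn{n_p}{e_p}$ configurations.

Now choose a configuration uniformly at random, and label its rods
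$1,\dots,N$ in random order. Brackets $\langle\ \rangle$ denote the average.
Let rod $i$ have its head over $p(i)$, and let $\tau_i$ be the number of heads
over $p(i)$ with label at most $i$. Since $\bn nd=\prod_{\tau=1}^n(d+\tau)/\tau$,
eq.\ (\ref{admsum}) and Jensen's inequality give
\begin{equation}
\dim Z\ \ge\ \Omega\,\Bigl\langle\prod_p\frac{\bn{n_p}{d'_p}}{\bn{n_p}{e_p}}
\Bigr\rangle\ \ge\ \bn NE\,\exp\sum_{i=1}^N
\Bigl\langle\log\frac{d'_{p(i)}+\tau_i}{e_{p(i)}+\tau_i}\Bigr\rangle .
\label{jensen}
\end{equation}
We will show that the $i$-th average is at least $\log\rho_i$, where
\[
\rho_i=\frac{mE+i}{E+i}\le m .
\]
As $\bn NE\prod_i\rho_i=\bn N{mE}$, this will finish the proof.

Fix $i$. Condition on the ring which carries rod $i$ and on its labelled
content; this fixes $p=p(i)$. Condition also on the contents of the other $R-1$
rings, up to permutations and rotations of these rings. All averages below are
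conditional. Each site of the other rings then has the same probability
$\alpha$ of being empty, and the same probability $\beta$ of being a head with
label less than $i$. These rings contain at least $(R-1)m\ell-mN\ge E$ empty
sites, and fewer than $i$ such heads. So $i\alpha\ge E\beta$, which implies
\begin{equation}
m\alpha+\beta\ \ge\ \rho_i\,(\alpha+\beta).
\label{ratio}
\end{equation}

Let $\kappa'$ be the number of sites over $p$ on the other rings. The number
$e_p$ counts the rows over $p$ with no head in window $p$. In such a row, the
site over $p$ is either empty or covered by a rod entering from the partner
row. The second case requires $p$ to be among the first $m-1$ sites of the row,
and so concerns at most $D$ rows. The ring of rod $i$ has at most two sites
over $p$. Hence
\begin{equation}
\langle e_p+\tau_i\rangle\ \le\ \kappa'(\alpha+\beta)+D+2 .
\label{denominator}
\end{equation}

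For each of the $\kappa'$ sites, count the empty sites among it and its $m-1$
successors, and add $1$ if it is a head with label less than $i$. Let $U$ be
the total, so that $\langle U\rangle=\kappa'(m\alpha+\beta)$. If the site
$j-p$ steps ahead is empty, the row we started from has no head in window $j$,
and it contributes to $e_j$. Therefore
\begin{equation}
d'_p+\tau_i\ \ge\ U+2Dm\ \ge\ U+b+4m,\qquad b=m(D+2),
\label{numerator}
\end{equation}
where $D\ge6$ was used.

We bound the logarithm of the right side by a size-bias coupling (see ref.\
\cite{gg} for this technique). Write $U=\sum_\gamma U_\gamma$, where the
contribution of the ring $\gamma$ satisfies $0\le U_\gamma\le2m$. Given
$\gamma$, exchange its content with that of a ring chosen uniformly among the
$R-1$, possibly $\gamma$ itself. Then rotate the new content of $\gamma$ at
random. Denote the new quantities by a star. The new configuration has the same
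law as the old one, and $U^*\le U+4m$. Moreover, the mean of $U^*_\gamma$ is
$\langle U_\gamma\rangle$ whatever the old configuration. Thus
\[
\langle U_\gamma\rangle\Bigl\langle\frac1{U+b+4m}\Bigr\rangle
=\Bigl\langle\frac{U^*_\gamma}{U+b+4m}\Bigr\rangle
\le\Bigl\langle\frac{U^*_\gamma}{U^*+b}\Bigr\rangle
=\Bigl\langle\frac{U_\gamma}{U+b}\Bigr\rangle .
\]
Sum over $\gamma$, and add $\langle b/(U+b+4m)\rangle\le\langle b/(U+b)\rangle$.
The result is
\[
(\langle U\rangle+b)\,\bigl\langle(U+b+4m)^{-1}\bigr\rangle\le1 .
\]
Combining this with (\ref{ratio})--(\ref{numerator}), and using Jensen's
inequality at both ends, one gets
\[
\langle\log(d'_p+\tau_i)\rangle\ \ge\ \log(\langle U\rangle+b)\ \ge\
\log\bigl(\rho_i\langle e_p+\tau_i\rangle\bigr)\ \ge\
\log\rho_i+\langle\log(e_p+\tau_i)\rangle .
\]
Averaging over the conditioning gives the estimate needed in (\ref{jensen}).
This completes the proof of (\ref{explicit}) and (\ref{main}).

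\section{The four-dimensional FQHE and exclusion statistics}

Let us apply (\ref{main}) to the thermodynamics of the zero modes. Put $g=m^2$,
and let $\nu=N/G_k$ be the filling. At fixed $m$ one has
$G_{k\pm cm}=G_k+O(k)$. Stirling's formula then gives, uniformly for $\nu$ in a
compact subset of $(0,1/m^2)$,
\begin{equation}
\frac{\log\dim Z_m(A^k,N)}{G_k}=
\nu\log\frac{1-(g-1)\nu}{\nu}+(1-g\nu)\log\frac{1-(g-1)\nu}{1-g\nu}+O(1/k).
\label{entropy}
\end{equation}
This is the entropy of ideal exclusion statistics \cite{wu}. It does not depend
on the surface or on $A$.

The grand partition function $\Xi(z)=1+\sum_{N\ge1}z^N\dim Z_m(A^k,N)$ can be
controlled at all fugacities at once. The sums
$\Xi_G=1+\sum_{N\ge1}z^NW_g(G,N)$ equal $1$ for $G\le0$, and Pascal's rule
gives $\Xi_G=\Xi_{G-1}+z\,\Xi_{G-g}$ for $G\ge1$. Let $\xi>1$ solve
$\xi^g-\xi^{g-1}=z$. By induction from the range $1-g\le G\le0$, one has
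$\xi^G\le\Xi_G\le\xi^{G+g-1}$. Hence
\begin{equation}
G_{k-cm}\log\xi\ \le\ \log\Xi(z)\ \le\ (G_{k+cm}+m^2-1)\log\xi
\qquad\text{for all }z>0 .
\label{pressure}
\end{equation}
Since $\log\Xi$ is convex in $\log z$, one may differentiate the limit
$k\to\infty$. With $\omega=1/(\xi-1)$, the mean filling tends to
\[
\nu=\frac1{\omega+m^2},\qquad \omega^{m^2}(1+\omega)^{1-m^2}=\frac1z ,
\]
which is the distribution of refs.\ \cite{ouvry,wu}. The relative error in
(\ref{pressure}) is $O(m/k)$, uniformly in $z$, so the formula for the pressure
holds even if $m$ grows with $k$, provided $m=o(k)$.

Most zero modes near the critical filling are not of the most obvious form.
Take $k=ms$ and $N\simeq(1-x)G_s$, with $s\to\infty$. The products of $m$
Slater determinants of sections of $A^s$ span a space of dimension at most
$\binom{G_s}{N}^m$. For small $x$, its entropy divided by $G_s$ is at most
$mx\log(1/x)+O(x)$, whereas (\ref{entropy}) gives $m^2x\log(1/x)+O(x)$. For
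$m\ge2$ and small fixed $x$, these products therefore account for an
exponentially small fraction of the states. This is in line with the anomalous
counting seen for small systems in ref.\ \cite{wkd}.

The bounds (\ref{main}) do not give the exact finite-size degeneracy, and we
have not optimized $c$. A shift of order $m$ is however needed in the upper
bound. On $\mathbb{CP}^2$ with $A=\mathcal O(1)$, the Laughlin state exists for
$k=ms$ and $N=\binom{s+2}{2}$. For $W_{m^2}(G_{k'},N)$ to be nonzero one needs
$k'(k'+3)\ge k(k+3m)$, that is $k'-k\ge\frac32(m-1)-o(1)$ as $s\to\infty$.

The uniformity in $m$ has a geometric consequence. Outside codimension two, the
Hilbert scheme $S^{[N]}$ is the quotient by permutations of the blow-up of
$S^N$ along the diagonals. As in section 5 of ref.\ \cite{egl}, this identifies
$Z_m(A^k,N)$ with the sections of $kA_N-m\delta$, where $A_N$ is induced by $A$
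and $2\delta$ is the exceptional divisor. The volume of this class is the limit
of $(2N)!\,s^{-2N}\dim Z_{sm}(A^{sk},N)$ as $s\to\infty$. So (\ref{main}) gives
\[
\Phi(k-cm)^N\ \le\ \frac{\operatorname{vol}(kA_N-m\delta)}{(2N-1)!!}\ \le\
\Phi(k+cm)^N,
\]
where $\Phi(x)=\bigl((A\cdot A)\,x_+^2-2m^2(N-1)\bigr)_+$. With $c=0$, this is
the Beauville-Fujiki relation for nef classes on the Hilbert scheme of a K3
surface \cite{beauville}. Up to the shift of $k$, it thus holds on every
surface and outside the nef cone.

Finally, the contact interaction $m=2$ indicates that four dimensions are
special. Let $S$ now have any complex dimension $n$, and let $k$ be large
enough for Serre's vanishing theorem to apply on its second and third symmetric
products. Restriction to the diagonal gives
$\dim Z_2(A^k,2)=\binom{G_k+1}{2}-G_{2k}$. For three particles, restrict a
symmetric function to $x_1=x_2$. Near the triple diagonal, at fixed centre of
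mass, the power sums produce every monomial in $x_3-x_1$ except the $n$ linear
ones, which cannot occur. The cokernel of the restriction is thus a bundle of
rank $n$ on the triple diagonal, twisted by $A^{3k}$, and
\[
\dim Z_2(A^k,3)=\binom{G_k+2}{3}-G_kG_{2k}+n\,3^nG_k\,(1+o(1)).
\]
Coefficient by coefficient, one therefore has
\[
G_k^{-1}\log\Xi\ \to\ z+(\tfrac12-2^n)z^2+(\tfrac13+n3^n)z^3+\cdots,
\]
while $\log\xi=z+(\frac12-g)z^2+\bigl(\frac13+\frac32g(g-1)\bigr)z^3+\cdots$.
Agreement requires $g=2^n$ and $n3^{n-1}=2^{n-1}(2^n-1)$. This holds for $n=1$
and $n=2$. For $n=3$ the two sides are $27$ and $28$, and at each further step
the left side grows by a factor at most $4$ and the right side by more than
$4$. The cluster expansion of the contact interaction is thus not that of
Haldane's statistics in any real dimension above four.

\end{document}
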